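\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\z{\zeta}
\def\la{\langle}
\def\ra{\rangle}
\def\E{\mathbb{E}}
\def\sgn{\operatorname{sgn}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\arm{\mathrm{arm}}
\def\leg{\mathrm{leg}}

\begin{document}
\title{Universality of Dirac spectral sum rules for QCD$_3$ to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Nishigaki [hep-th/0007042] obtained the first Dirac spectral sum rule of 3D gauge theories with Dyson index $\beta=1,4$ from random matrix theory. I evaluate every convergent polynomial sum rule for all $\beta>0$ and a real number of flavors, and prove that the values are the same for every confining potential that is $C^2$ near the origin and gives a nonzero density there. The massive partition functions are universal under the same hypothesis. The proof rests on a sharp moment bound, which also strengthens the recently established universality in distribution to pointwise convergence of all microscopic correlation functions.
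\end{abstract}
\maketitle

Nishigaki \cite{N} integrated the microscopic spectral densities $\rho_s^{(\beta)}$ of Ref.~\cite{NN} and found, for three-dimensional gauge theories with an even number $N_f$ of massless flavors,
\begin{equation}
\int_{-\infty}^\infty d\z\,\frac{\rho_s^{(1)}(\z)}{\z^2}=\frac{N_f}{(N_f-1)(2N_f+1)},\qquad
\int_{-\infty}^\infty d\z\,\frac{\rho_s^{(4)}(\z)}{\z^2}=\frac{N_f}{(N_f-1)(N_f/2+1)}.
\label{first}
\end{equation}
This corrected the values that Magnea \cite{Mag} had extracted from $\sigma$ models, and complemented the case $\beta=2$ \cite{VZ}. Equations (\ref{first}) are the lowest members of a family of Leutwyler--Smilga sum rules \cite{LS}. A matrix model can predict such numbers for a gauge theory only if they do not depend on the choice of its potential.

That independence is known for $\beta=2$ from orthogonal polynomials \cite{ADMN}. For general $\beta$, the explicit results concern solvable ensembles. Desrosiers and Liu \cite{DL} found the bulk limit of products of characteristic polynomials in the three classical ensembles, and suggested that it is universal. Liu \cite{Liu} treated the singularity of the circular Jacobi ensemble, whose local limit is called the Hua--Pickrell process. The moments of $\sum1/\z$ for this process were found in Ref.~\cite{AGS}. Fang \cite{Fang} computed its sum rules through fourth order, but for general $\beta$ could pass to other potentials only conditionally. Most recently Riabov \cite{R}, building on work of Bourgade and Huang \cite{BH}, obtained convergence in distribution to the Hua--Pickrell process for all $\beta$ and general potentials. Convergence in distribution does not give the sum rules or the partition functions. These are averages of heavy-tailed quantities, which rare small eigenvalues could dominate. My purpose is to control these averages in the whole range where they exist.

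Put $\theta=\beta/2>0$, fix $a>-1$ and $b\in\mathbb R$, and consider the ensemble
\begin{equation}
\prod_{j<l}|\lambda_j-\lambda_l|^\beta\prod_j|\lambda_j|^a\,e^{\pi b\sgn\lambda_j}\,e^{-\theta NV(\lambda_j)}\,d\lambda_j
\label{ens}
\end{equation}
of $N'$ real eigenvalues, where $N-N'$ is a fixed nonnegative integer. Its normalized average is $\la\cdots\ra$. The model of QCD$_3$ has $a=N_f$ and $b=0$; a nonzero $b$ weights the spectral asymmetry. I assume only the following. The potential $V$ is continuous, with $V(\lambda)/\log|\lambda|\to\infty$ as $|\lambda|\to\infty$. On an interval $I$ around $0$, $V$ is $C^2$ and the equilibrium measure $\nu$ has a continuous density, whose value $\rho$ at $0$ is positive. Here $\nu$ is the probability measure that minimizes $\int V\,d\nu-\iint\log|\lambda-\lambda'|\,d\nu\,d\nu$, and it may have any number of cuts. Define
\begin{gather}
\Lambda=\pi\rho N,\qquad \z_j=\Lambda\lambda_j,\qquad c=\frac{V'(0)}{2\pi\rho},\nonumber\\
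p_m=c\,\delta_{m1}+\sum_j\z_j^{-m},\qquad
\xi(z)=e^{-cz}\prod_j\Big(1-\frac z{\z_j}\Big).
\end{gather}
For an even potential $c=0$. The results are as follows.

(A) \emph{For every $r>0$ and $0<q<a+1$,}
\begin{equation}
\limsup_{N\to\infty}\Big\la\sup_{|z|\le r}|\xi(z)|^q\Big\ra<\infty .
\label{A}
\end{equation}

(B) \emph{For every integer $1\le n<a+1$, locally uniformly on $\mathbb C^n$,}
\begin{equation}
\lim_{N\to\infty}\Big\la\prod_{f=1}^n\xi(z_f)\Big\ra=G_a(z):=e^{-i\sum_fz_f}\,
{}_1F_1^{(\theta)}\Big(\frac{a/2+ib}{\theta};\frac a\theta;2iz_1,\dots,2iz_n\Big).
\label{B}
\end{equation}
\emph{For every partition $\kappa$ with $\kappa_1<a+1$,}
\begin{equation}
\lim_{N\to\infty}\big\la J_\kappa(p_1-i,p_2,p_3,\dots)\big\ra
=\prod_{\Box\in\kappa}\frac{2b-i(a+2d_\Box)}{a+d_\Box},\qquad
d_\Box=\theta(\mathrm{row}-1)-(\mathrm{column}-1).
\label{jack}
\end{equation}
Here $J_\kappa$ is the integral-form Jack function of parameter $1/\theta$, written in power sums \cite{Mac}. Thus $J_{(1)}=p_1$, $J_{(2)}=p_1^2+p_2/\theta$ and $J_{(1,1)}=p_1^2-p_2$. The function ${}_1F_1^{(\theta)}$ is recalled in Eq.~(\ref{F11}).

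(C) \emph{Let $N'=N$, let $R_{k,N}$ be the $k$-level correlation function of the $\z_j$, and put}
\[
\omega_k(x)=\prod_{j<l\le k}|x_j-x_l|^\beta\prod_{j\le k}|x_j|^ae^{\pi b\sgn x_j}.
\]
\emph{Then $R_{k,N}/\omega_k$ converges locally uniformly on $\mathbb R^k$ to $R_k/\omega_k$, where $R_k$ is the Hua--Pickrell correlation function. With $\rho_s=R_1$, one has $\la p_m\ra\to\int d\z\,\rho_s(\z)/\z^m$ for $2\le m<a+1$.}

The ranges in (A) and (B) cannot be enlarged, since $|\z|^{a-q}$ is not integrable at $0$ when $q\ge a+1$. By triangularity, the $J_\kappa$ with $\kappa_1\le n$ span the symmetric functions of degree at most $n$ in each variable, and this space is stable under shifts of $p_1$. Hence Eq.~(\ref{jack}) contains every convergent polynomial sum rule. In particular, for $2\le m<a+1$,
\begin{equation}
\sigma_m:=\lim_{N\to\infty}\Big\la\sum_j\frac1{\z_j^m}\Big\ra
=m\theta^m\sum_{|\kappa|=m}\ \prod_{\Box\ne(1,1)}(-d_\Box)
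\prod_{\Box\in\kappa}\frac{2b-i(a+2d_\Box)}{(a+d_\Box)(\arm+\theta\,\leg+1)(\arm+\theta\,\leg+\theta)},
\label{single}
\end{equation}
where $\arm$ and $\leg$ count the boxes to the right of and below $\Box$. For $b=0$ the odd $\sigma_m$ vanish, and the first even ones are
\begin{subequations}\label{low}
\begin{align}
\sigma_2&=\frac{\theta a}{(a-1)(a+\theta)},\\
\sigma_4&=\frac{\theta^2a}{(a-3)(a+3\theta)(a+\theta-1)}\,\sigma_2,\\
\sigma_6&=\frac{2\theta^2\,[a^2+2(\theta-1)a-\theta]}{(a-5)(a+5\theta)(a+\theta-2)(a+2\theta-1)}\,\sigma_4 .
\end{align}
\end{subequations}

Massive flavors are included. Adding $m$ pairs with rescaled masses $\pm\mu_f$ multiplies (\ref{ens}) by $\prod_{f,j}(\z_j^2+\mu_f^2)=\prod_j\z_j^{2m}\prod_f\xi(i\mu_f)\xi(-i\mu_f)$. By (B) with $a+2m$ in place of $a$, the limit (\ref{B}) then becomes
\begin{equation}
\frac{G_{a+2m}(z_1,\dots,z_n,i\mu_1,-i\mu_1,\dots,i\mu_m,-i\mu_m)}{G_{a+2m}(i\mu_1,-i\mu_1,\dots,i\mu_m,-i\mu_m)} .
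\end{equation}
The denominator is at least $1$, because $|\xi(i\mu)|\ge1$.

The hypergeometric form of the limit comes from the solvable ensembles \cite{DL,Liu}, for which a product formula like (\ref{jack}) is also implicit in Kadell's integral \cite{Kad}. What is new is that (A)--(C) hold for a general potential at every $\beta$. For comparison, the analogue of (\ref{A}) used in Ref.~\cite{Fang}, taken from Ref.~\cite{AN}, concerns the circular Jacobi ensemble and $q<a$.

The derivation has seven steps. Step (ii) adapts the moment method of Ref.~\cite{BMP}, and step (iv) is an argument of Mermin--Wagner type \cite{MW}. Step (v) turns Ward identities into differential equations, as in Refs.~\cite{Kan,BH,R}. Riabov's theorem enters only in step (vii), so (A) and (B) are independent of it.

\medskip
(i) I begin with the law of large numbers and the Ward identity. Let $\E$ be the average (\ref{ens}) with $a=b=0$. Put
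\begin{equation}
\chi(z)=e^{-cz}\prod_j(z-\z_j),\qquad s(z)=\frac{\chi'(z)}{\chi(z)},\qquad L(z)=\sum_j\log(z-\z_j)-cz+iz,
\end{equation}
where $L$ is defined for $\Im z\ge0$ with arguments in $[0,\pi]$. The singularity is moved to the point $z$ by the weight
\begin{equation}
W_z=\exp\Re[(a-2ib)L(z)],\qquad D(z)=\E W_z,\qquad \la F\ra_z=\E[W_zF]/D(z).
\end{equation}
For real $x$ one has $W_x=|\chi(x)|^a\exp(2\pi b\,\#\{\z_j>x\}+2bx)$, so $\la\cdots\ra_0=\la\cdots\ra$. I shall often use
\begin{equation}
\sum_j|z-\z_j|^{-2}=-\frac{\Im s(z)}{\Im z}\le\frac{|s(z)|}{\Im z}\qquad(\Im z>0).
\label{im}
\end{equation}
Estimates are asserted for $N\ge N_0$. The constants $C$ do not depend on $N$ or on the position of the singularity. The threshold $N_0$, and the error terms that vanish as $N\to\infty$, are uniform when the spectral parameters stay in compact sets. I may assume that $V\ge0$, that $I$ is symmetric, and that $V''$ and the density of $\nu$ are bounded on $I$.

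Let $\nu_N=N^{-1}\sum_j\delta_{\lambda_j}$. For $N'=N$ and $a=b=0$, the large deviation principle (Ref.~\cite{AGZ}, Theorem 2.6.1) shows that $\nu_N$ leaves any given weak neighborhood of $\nu$ with probability at most $e^{-\delta N^2}$, for some $\delta>0$. The partition functions of $V/2$ and $V$ have ratio $e^{O(N^2)}$, so Jensen's inequality gives $\E\exp[C\sum_jV(\lambda_j)]\le e^{O(N)}$. By Cauchy--Schwarz, the concentration survives reweighting by any $W$ with $|\log W|\le C[N\log N+\sum_jV(\lambda_j)]$. This covers both $N'\ne N$ and $W_z$ with $\Im z\ge1$. Thus $\nu_N\to\nu$ in probability under $\la\cdots\ra_z$ for such $z$.

Write $v[x,x']=(v(x)-v(x'))/(x-x')$, with $v[x,x]=v'(x)$. For smooth $v$ supported in $\Lambda I$, differentiating the change of variables $\z_j\to\z_j+tv(\z_j)$ at $t=0$ gives
\begin{gather}
\E[X_vF+A_vF]=0,\qquad X_v=\sum_jv(\z_j)\frac{\partial}{\partial\z_j},\label{ward}\\
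A_v=\sum_jv'(\z_j)+\theta\sum_{j\ne l}v[\z_j,\z_l]-\frac\theta{\pi\rho}\sum_jV'(\lambda_j)v(\z_j).\nonumber
\end{gather}
Complex $v$ are allowed by linearity. Fix a smooth cutoff $0\le\phi\le1$, supported in $I$ and equal to $1$ near $0$. For $\Im w>0$ set $v_w(\z)=\phi(\z/\Lambda)/(w-\z)$. I claim that, with $s=s(w)$,
\begin{equation}
A_{v_w}=\theta(s^2+1)+(\theta-1)s'+\mathcal E,\qquad
|\mathcal E|\le\varepsilon_N+O(N^{-1/2})(1+|s|),
\label{loop}
\end{equation}
where $\varepsilon_N$ is a bounded, weakly continuous functional of $\nu_N$ that vanishes at $\nu$.

To see this, put
\[
u_\omega(\lambda)=\frac{1-\phi(\lambda)}{\omega-\lambda},\qquad
U(\lambda)=\frac{\phi(\lambda)V'(\lambda)-V'(0)}{\lambda},\qquad
\Phi(\nu)=\int U\,d\nu-\iint u_0[\lambda,\lambda']\,d\nu\,d\nu .
\]
Both integrands in $\Phi$ are bounded and continuous. In the first two terms of $A_{v_w}$ insert $v_w=(w-\z)^{-1}-\Lambda^{-1}u_{w/\Lambda}(\lambda)$. In the third insert $\phi V'=V'(0)+\lambda U$ and $\lambda/(w-\z)=\Lambda^{-1}[-1+w/(w-\z)]$. By (\ref{im}) and Cauchy--Schwarz, $\Lambda^{-1}\sum_j|w-\z_j|^{-1}=O(N^{-1/2})|s|^{1/2}$. Hence
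\[
A_{v_w}=\theta(s^2-c^2)+(\theta-1)s'+\theta\,\Phi(\nu_N)/(\pi\rho)^2+O(N^{-1/2})(1+|s|).
\]
It remains to find $\Phi(\nu)$. Minimality of $\nu$ implies $\iint v[\lambda,\lambda']\,d\nu\,d\nu=\int V'v\,d\nu$ for smooth $v$ supported in $I$. Take $v=\phi/(\omega-\lambda)$, and let $\omega\to0$ along the positive imaginary axis. For $g=\int d\nu/(\omega-\lambda)$, dominated convergence gives $(g-V'(0)/2)^2\to V'(0)^2/4-\Phi(\nu)$. This limit is real and $\Im g\to-\pi\rho\ne0$, so it equals $-(\pi\rho)^2$. Therefore $\Phi(\nu)=(\pi\rho)^2(1+c^2)$, which proves (\ref{loop}).

\medskip
(ii) Next I place the singularity off the axis, at $z=x+iy$ with $y\ge1$. Take $v=v_z$ and $s=s(z)$. By (\ref{im}), $|s'|$ and $|X_v\log W_z|$ are at most $C|s|/y$, while $|X_vs|$ and $|X_v\bar s|$ are at most $|s|/y^2$. Equations (\ref{ward}) and (\ref{loop}) give
\begin{equation}
\theta\la(s^2+1)F\ra_z=-\la X_vF+BF\ra_z,\qquad |B|\le C|s|/y+\varepsilon_N+o(1)(1+|s|).
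\label{ward2}
\end{equation}
Choose $F=\bar s^2e^{\theta|s|^2/4}$, which is bounded at fixed $N$. Then $|X_vF|\le(2|s|^2+\theta|s|^4/2)e^{\theta|s|^2/4}$, so that
\[
\tfrac\theta2\big\la|s|^4e^{\theta|s|^2/4}\big\ra_z\le C\big\la(1+|s|^3)e^{\theta|s|^2/4}\big\ra_z .
\]
The left integrand dominates at large $|s|$, and therefore
\begin{equation}
\big\la e^{\theta|s(z)|^2/4}\big\ra_z\le C.
\label{gauss}
\end{equation}
The choice $F=\bar s^2+1$ in (\ref{ward2}), with Cauchy--Schwarz, now yields $\la|s^2+1|^2\ra_z\le C/y^2+o(1)$. Since $\Im s<0$, one has $|L'|=|s+i|\le|s^2+1|$. Thus $|\nabla\log D(z)|\le C/y+o(1)$. Integrating along $i\to iy\to x+iy\to x+i$ with $y=1+|x|$ gives
\begin{equation}
|\log D(x+i)-\log D(i)|\le C\log(2+|x|)+o(1).
\label{growth}
\end{equation}

\medskip
(iii) I now bring the singularity down to a real point $x$. Put $\eta_j=\z_j-x$ and $S=|s(x+i)|$. Then
\begin{equation}
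\sum_j\frac1{1+\eta_j^2}\le S,\qquad \Big|\sum_j\frac{\eta_j}{1+\eta_j^2}\Big|\le S+|c|.
\label{S}
\end{equation}
The effect of eigenvalues close to $x$ is measured by
\[
Y_\epsilon=\Big|\frac{\chi(x+i)}{\chi(x+i\epsilon)}\Big|=\prod_j\Big(\frac{1+\eta_j^2}{\epsilon^2+\eta_j^2}\Big)^{1/2}\ge1\qquad(0\le\epsilon\le1).
\]
The central estimate is
\begin{equation}
\la Y_0^\tau\ra_{x+i}\le C_\tau\qquad(0<\tau<1).
\label{Y}
\end{equation}
To prove it, let $K(\epsilon)=\la Y_\epsilon^\tau\ra_{x+i}\ge1$ for $0<\epsilon\le1$, and let $\la F\ra^\epsilon=\la Y_\epsilon^\tau F\ra_{x+i}/K(\epsilon)$. No constant below depends on $\epsilon$.

First, $S$ stays moderate under $\la\cdots\ra^\epsilon$. Convexity gives $-\frac12\log[1-(1-\epsilon^2)t]\le t|\log\epsilon|$ for $0\le t\le1$. Taking $t=1/(1+\eta_j^2)$ and summing, one finds $\log Y_\epsilon\le S|\log\epsilon|$. By Jensen's inequality and (\ref{gauss}),
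\[
\exp\big\la\theta S^2/4-\tau\log Y_\epsilon\big\ra^\epsilon\le\big\la e^{\theta S^2/4}\big\ra_{x+i}\big/K(\epsilon)\le C .
\]
These two bounds imply
\begin{equation}
\la S^2\ra^\epsilon\le C(1+\log^2\epsilon).
\label{S2}
\end{equation}

Second, I apply (\ref{ward}) with $F=W_{x+i}Y_\epsilon^\tau$ and the field
\[
v(\eta)=\eta\,(\epsilon^2+\eta^2)^{-\gamma/2}\phi_1(\eta),\qquad\gamma=\frac{1-\tau}2,
\]
where $\phi_1$ is a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. One has $|v|\le2$ and $v'\ge-C$ everywhere. For $|\eta|\le1$,
\begin{equation}
v'-\frac{\tau\eta v}{\epsilon^2+\eta^2}
=(\epsilon^2+\eta^2)^{-\gamma/2}\Big[1-\frac{(\gamma+\tau)\eta^2}{\epsilon^2+\eta^2}\Big]
\ge\gamma\,(\epsilon^2+\eta^2)^{-\gamma/2}.
\label{one}
\end{equation}
All other one-body terms of $A_v+X_v\log F$ are bounded and vanish for $|\eta_j|>2$, so their sum is at most $CS$ in modulus. The two-body terms obey
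\begin{equation}
v[\eta,\eta']+\frac{v(\eta)\,\eta'}{1+\eta'^2}+\frac{v(\eta')\,\eta}{1+\eta^2}\ge-\frac C{(1+\eta^2)(1+\eta'^2)} .
\label{two}
\end{equation}
Indeed, for $|\eta|,|\eta'|\le3$ this follows from $v'\ge-C$. For $|\eta|,|\eta'|>2$ the left side vanishes. For $|\eta|\le2$ and $|\eta'|>3$ it equals $v(\eta)(1+\eta\eta')/[(\eta-\eta')(1+\eta'^2)]$, and the remaining case is symmetric. Summing (\ref{two}) and using (\ref{S}) gives $\sum_{j\ne l}v[\eta_j,\eta_l]\ge-C(1+S^2)$. The Ward identity, together with (\ref{one}) and (\ref{S2}), therefore yields
\[
\Big\la\sum_{|\eta_j|\le1}(\epsilon^2+\eta_j^2)^{-\gamma/2}\Big\ra^\epsilon\le C(1+\log^2\epsilon).
\]
Now $\epsilon^2/(\epsilon^2+\eta^2)$ is at most $\epsilon^\gamma(\epsilon^2+\eta^2)^{-\gamma/2}$, and for $|\eta|>1$ it is at most $2\epsilon^2/(1+\eta^2)$. Hence
\[
-\epsilon\frac{d}{d\epsilon}\log K=\tau\Big\la\sum_j\frac{\epsilon^2}{\epsilon^2+\eta_j^2}\Big\ra^\epsilon\le C\epsilon^\gamma(1+\log^2\epsilon).
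\]
The right side is integrable against $d\epsilon/\epsilon$, and $K(1)=1$. Monotone convergence proves (\ref{Y}).

To use this estimate, note that $\Im[L(x)-L(x+i)]=c+\sum_j\arctan(1/\eta_j)$, and that $|\arctan(1/\eta)-\eta/(1+\eta^2)|\le C/(1+\eta^2)$. By (\ref{S}),
\begin{equation}
e^{-C(1+S)}\,Y_0^{-a}\le W_x/W_{x+i}\le e^{C(1+S)}\,Y_0^{-a}.
\label{RN}
\end{equation}
Average this under $\la\cdots\ra_{x+i}$. Since $-a<1$, Eqs.~(\ref{gauss}) and (\ref{Y}), with H\"older's inequality for the upper bound and Jensen's for the lower, give
\begin{equation}
C^{-1}\le D(x)/D(x+i)\le C.
\label{DD}
\end{equation}
They also show that the density of $\la\cdots\ra_x$ relative to $\la\cdots\ra_{x+i}$ is bounded in $L^p$ for some $p>1$. So under $\la\cdots\ra_x$ all moments of $S$ are bounded, and $\nu_N\to\nu$ in probability.

Finally let $\xi_x(z)=\chi(x+z)/\chi(x)$, so that $\xi_0=\xi$. Apply $|1+t|\le\exp(\Re t+|t|^2/2)$ with $t=(z-i)/(i-\eta_j)$ to the factors of $\chi(x+z)/\chi(x+i)$. This gives $\sup_{|z|\le r}|\xi_x(z)|\le e^{C_rS}Y_0$. Hence, for $q<a+1$,
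\begin{equation}
\Big\la\sup_{|z|\le r}|\xi_x(z)|^q\Big\ra_x\le C\big\la e^{C_{r,q}S}\,Y_0^{q-a}\big\ra_{x+i}\le C'_{r,q},
\label{Ax}
\end{equation}
again by H\"older's inequality. At $x=0$ this is (A).

\medskip
(iv) The next step shows that a microscopic shift of the singularity has no effect in the limit. Fix $n<a+1$ and $z\in\mathbb C^n$, and put $\Pi_x=\prod_f\xi_x(z_f)$. I claim that
\begin{equation}
\varphi_N(x):=\log\frac{D(x)}{D(0)}\to0,\qquad \la\Pi_x\ra_x-\la\Pi_0\ra\to0 .
\label{shift}
\end{equation}
Let $\psi$ be real, smooth, supported in $I$ and equal to $1$ near $0$. For large $N$, the map $T_x\lambda=\lambda+x\psi(\lambda)/\Lambda$ is an increasing diffeomorphism that takes $0$ to $x/\Lambda$. Applying it to all eigenvalues gives $\E[W_xF]=D(0)\la H_x\,F\circ T_x\ra$, where
\begin{align*}
\log H_x={}&\beta\sum_{j<l}\log\Big(1+\frac x\Lambda\psi[\lambda_j,\lambda_l]\Big)-\theta N\sum_j\big[V(T_x\lambda_j)-V(\lambda_j)\big]\\
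&+\sum_j\Big[\log\Big(1+\frac x\Lambda\psi'(\lambda_j)\Big)+a\log\Big(1+\frac x\Lambda\psi[\lambda_j,0]\Big)\Big]+(2b-ac)x .
\end{align*}
Uniformly in the configuration,
\begin{equation}
\partial_x^2\log H_x=-Q(\nu_N)+o(1),\qquad
Q(\nu)=\frac\theta{(\pi\rho)^2}\Big[\iint\psi[\lambda,\lambda']^2\,d\nu\,d\nu+\int V''\psi^2\,d\nu\Big],
\label{Q}
\end{equation}
and $T_x$ changes $Q(\nu_N)$ only by $o(1)$.

The number $Q(\nu)$ can be made arbitrarily small. Take $\psi=M^{-1}\sum_{m=1}^M\phi(2^m\lambda)$. Since $\nu$ has a bounded density on $I$, $|Q(\nu)|$ is at most a constant times $\int\psi^2d\lambda+\int|t|\,|\hat\psi(t)|^2dt$. The first integral is $O(M^{-2})$. In the second, the cross term of $\phi(2^m\lambda)$ and $\phi(2^{m'}\lambda)$ is $O(2^{-|m-m'|})$. Thus $Q(\nu)=O(1/M)$.

Differentiate $\varphi_N=\log\la H_x\ra$ twice and drop the variance term. This gives
\[
\varphi_N''(x)\ge-\la Q(\nu_N)\ra_x-o(1)=-Q(\nu)-o(1).
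\]
By (\ref{growth}) and (\ref{DD}), $|\varphi_N(x)|\le C\log(2+|x|)$. So the $\varphi_N$ are uniformly bounded and semiconvex on compact sets, and hence precompact. Every limit is convex, because $Q(\nu)$ is arbitrarily small. A convex function of logarithmic growth on $\mathbb R$ is constant, and $\varphi_N(0)=0$. This proves the first claim in (\ref{shift}), locally uniformly in $x$.

For the second claim, (\ref{Q}) and $H_0=1$ imply $\sqrt{H_x}=H_{x/2}\exp[-x^2Q(\nu_N)/8+o(1)]$. Hence $\la\sqrt{H_x}\ra\to e^{-x^2Q(\nu)/8}$, while $\la H_x\ra\to1$. Cauchy--Schwarz, applied to $(\sqrt{H_x}-1)(\sqrt{H_x}+1)$, gives
\[
\limsup_N\,\la|H_x-1|\ra\le|x|\,|Q(\nu)|^{1/2}.
\]
The map $T_x$ turns $\z_j-x$ into $\z_j+x(\psi(\lambda_j)-1)$, which differs from $\z_j$ only when $|\z_j|$ is at least of order $N$. Thus $\Pi_x\circ T_x=\Pi_0\,(1+O(1/N))$, and $e^{\varphi_N(x)}\la\Pi_x\ra_x=\la H_x\Pi_0\,(1+O(1/N))\ra$. For $n<q<a+1$,
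\[
\big\la|H_x-1|\,|\Pi_0|\big\ra\le\la|H_x-1|\ra^{1-n/q}\,\big\la(H_x+1)|\Pi_0|^{q/n}\big\ra^{n/q}.
\]
By (\ref{Ax}) at $0$ and at $x$, the upper limit of the last factor is bounded independently of $\psi$. Letting $N\to\infty$ and then $M\to\infty$ completes the proof of (\ref{shift}).

\medskip
(v) By (A) and Montel's theorem, the entire functions $\la\prod_f\xi(z_f)\ra$ form a normal family. Let $G$ be the limit of a subsequence. It is symmetric, and $G(0)=1$. For distinct $w_f$ in the upper half-plane, set
\[
F_x=W_x\prod_f\frac{\chi(w_f)}{\chi(x)},\qquad \mathcal M_N(x,w)=\frac{\E F_x}{D(0)} .
\]
By (\ref{Ax}) and (\ref{shift}), $\mathcal M_N\to G(w_1-x,\dots,w_n-x)$ along the subsequence. The convergence is locally bounded, and so extends to all $w$-derivatives.

Now change variables as in (\ref{ward}), but also move $x$ to $x+tv(x)$. The ordering of $x$ and the $\z_j$ is preserved. Each integrable singular factor $|x-\z_j|^{a-n}$ is multiplied by the smooth factor $(1+tv[x,\z_j])^{a-n}$. One may therefore differentiate in $t$, with the result
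\[
v(x)\,\partial_x\E F_x=\E\big[(X_v+v(x)\partial_x+A_v)F_x\big].
\]
Take $v=v_{w_f}$. Up to $O(1/N)$, the operator $X_v+v(x)\partial_x$ multiplies $F_x$ by
\[
\frac{(a-n)s(w_f)+2b}{w_f-x}+s'(w_f)+\sum_{f'\ne f}\frac{s(w_f)-s(w_{f'})}{w_f-w_{f'}} .
\]
Add (\ref{loop}) and use $s^2+s'=\chi''/\chi$. With $\partial_f=\partial/\partial w_f$, this gives
\begin{equation}
\frac{\partial_x\mathcal M_N}{w_f-x}=\Big[\theta(\partial_f^2+1)+\sum_{f'\ne f}\frac{\partial_f-\partial_{f'}}{w_f-w_{f'}}+\frac{(a-n)\partial_f+2b}{w_f-x}\Big]\mathcal M_N+o(1).
\label{pdeN}
\end{equation}
The error is $o(1)$ for two reasons. The bounded variable $\varepsilon_N$ tends to zero in probability under $\la\cdots\ra_x$. Moreover $F_x/W_x$ and $s(w_f)F_x/W_x=\partial_fF_x/W_x$ are bounded in $L^{q/n}$ by (\ref{Ax}) and Cauchy's estimate.

Integrate (\ref{pdeN}) in $x$ and pass to the limit. There $\partial_x$ becomes $-\sum_{f'}\partial_{f'}$. In the variables $z_f=w_f-x$ one obtains, for every $f$,
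\begin{equation}
(\mathcal D_f+\theta z_f+2b)\,G=0,\qquad
\mathcal D_f=\theta z_f\partial_f^2+(a-n+1)\partial_f+\sum_{f'\ne f}\frac{z_f\partial_f-z_{f'}\partial_{f'}}{z_f-z_{f'}} .
\label{pde}
\end{equation}
By analyticity these equations hold on all of $\mathbb C^n$.

\medskip
(vi) The system (\ref{pde}) has at most one symmetric entire solution with $G(0)=1$. Otherwise the lowest homogeneous part $\Psi$ of the difference of two solutions would have positive degree and satisfy $\mathcal D_f\Psi=0$. Normalize $\Psi$ so that its lexicographically largest monomial is $z^\kappa$, where the partition $\kappa$ has $m\le n$ parts. Consider the coefficient of $z^\kappa/z_m$ in $\mathcal D_m\Psi$. For $j>l$,
\[
\frac{z\partial_z-z'\partial_{z'}}{z-z'}\,(z^jz'^l+z^lz'^j)=(j-l)\sum_{t=l}^{j-1}z^tz'^{\,j+l-1-t}.
\]
So a term with $f'<m$ could contribute only through a monomial larger than $z^\kappa$, while each term with $f'>m$ contributes $\kappa_m$. The coefficient is therefore $\kappa_m[\theta(\kappa_m-1)+a-m+1]>0$, a contradiction.

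To identify the solution, let $P_\kappa$ be the monic Jack polynomial of parameter $\theta$, and recall the series
\begin{equation}
{}_1F_1^{(\theta)}(\alpha;\alpha';u)=\sum_\kappa\frac{[\alpha]_\kappa}{[\alpha']_\kappa}\frac{P_\kappa(u_1,\dots,u_n)}{h_\kappa},
\label{F11}
\end{equation}
where $\kappa$ has at most $n$ parts and
\[
[\alpha]_\kappa=\prod_{\Box\in\kappa}\Big(\alpha+\mathrm{column}-1-\frac{\mathrm{row}-1}\theta\Big),\qquad
h_\kappa=\prod_{\Box\in\kappa}\Big(\arm+\frac{\leg}\theta+1\Big).
\]
For $\alpha'>(n-1)/\theta$ this series is entire. By the confluent case of the theorem of Kaneko and Yan \cite{Kan}, it is annihilated by the operators
\[
u_f\partial_f^2+\Big(\alpha'-\frac{n-1}\theta-u_f\Big)\partial_f+\frac1\theta\sum_{f'\ne f}\frac{u_f\partial_f-u_{f'}\partial_{f'}}{u_f-u_{f'}}-\alpha .
\]
Removing the factor $e^{-i\sum z_f}$ from $G$ and putting $u=2iz$ turns (\ref{pde}) into exactly this system, with $\alpha=(a/2+ib)/\theta$ and $\alpha'=a/\theta$. Hence every subsequential limit equals $G_a$, which proves (\ref{B}).

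Near $z=0$ one has $e^{iz}\xi(z)=\exp(iz-\sum_mp_mz^m/m)$. The dual Cauchy identity (Ref.~\cite{Mac}, Secs.~VI.5 and VI.10) then reads
\[
\prod_{f=1}^ne^{iz_f}\xi(z_f)=\sum_{\kappa_1\le n}\frac{P_{\kappa'}(-z)}{h_{\kappa'}}\,J_\kappa(p_1-i,p_2,\dots),
\]
where $\kappa'$ is the conjugate partition. Comparing Taylor coefficients with (\ref{B}) gives $\la J_\kappa\ra\to(-2i)^{|\kappa|}[\alpha]_{\kappa'}/[\alpha']_{\kappa'}$, which is (\ref{jack}).

For (\ref{single}) I use three facts from Ref.~\cite{Mac}, Sec.~VI.10, with $|\kappa|=m$. The power-sum monomials are orthogonal, and $p_m$ has squared norm $m/\theta$. The $J_\kappa$ are orthogonal, with squared norms $\theta^{-2m}\prod_\Box(\arm+\theta\,\leg+1)(\arm+\theta\,\leg+\theta)$. The coefficient of $p_m$ in $J_\kappa$ is $\prod_{\Box\ne(1,1)}(-d_\Box/\theta)$. Expanding $p_m$ in the $J_\kappa$ and applying (\ref{jack}) gives (\ref{single}).

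\medskip
(vii) It remains to prove (C). Here I use the following result, stated as Theorem 2.13 of Ref.~\cite{R} and proved in its companion paper. Under the present assumptions and with $N'=N$, the configuration $\sum_j\delta_{\z_j}$ converges in distribution, in the vague topology, to the Hua--Pickrell process $\mathrm{HP}_{\beta,\,a/2-ib}$. By (\ref{S}), the number of levels in $[-r,r]$ is at most $(1+r^2)S$, whose moments are bounded. So the measures $R_{k,N}(x)\,dx$ converge vaguely to the correlation measures of that process.

Fixing $k$ eigenvalues in (\ref{ens}) gives
\[
R_{k,N}(x)=c_N\,\omega_k(x)\,\Theta_N(x)\,[1+O(1/N)],\qquad
\Theta_N(x)=\Big\la\prod_{j=1}^k|\xi(x_j)|^\beta\Big\ra^{\!*},
\]
with a constant $c_N$. The starred average is (\ref{ens}) with $N-k$ eigenvalues and with $a+k\beta$ in place of $a$. I have used $\theta N[V(x/\Lambda)-V(0)]=\beta cx+O(1/N)$. Statement (A) applies to this average with $q=k\beta$. With Cauchy's estimate, it shows that $\Theta_N$ is locally bounded and locally H\"older continuous of exponent $\min(1,\beta)$, uniformly in $N$. Since $\Theta_N(0)=1$ and the integral of $R_{k,N}$ over $[-1,1]^k$ is bounded, $c_N$ is bounded. By Arzel\`a--Ascoli the functions $c_N\Theta_N$ are precompact, and vague convergence identifies their limit. This is the first part of (C).

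For the second part, the region near $\z=0$ is controlled by $R_{1,N}(\z)\le C|\z|^a$, and only the tails need an argument. Apply (\ref{ward}) under $\la\cdots\ra_i$ with $v=v_{iy}$, $s=s(iy)$, $F=\bar s^2$ and $y\ge1$. By (\ref{im}) and Cauchy--Schwarz, $|X_v\log W_i|\le C(|s|+S)$, where $S=|s(i)|$. As in step (ii), one finds $\la|s|^4\ra_i\le C\la(1+|s|+S)|s|^2\ra_i$, and so $\la|s|^4\ra_i\le C$. Since now $a>1$, Eqs.~(\ref{gauss}), (\ref{RN}) and (\ref{DD}) give $\la|s(iy)|\ra\le C$, with $C$ independent of $y$. Therefore
\[
\limsup_N\Big\la\sum_{|\z_j|>y}\z_j^{-2}\Big\ra\le\frac2y\limsup_N\,\la|s(iy)|\ra\le\frac Cy .
\]
This bounds the tails for every $m\ge2$ and completes the proof.

\medskip
The formulas can be compared with several independent results. At $a=N_f$ and $\theta=1/2,\,2$, the value $\sigma_2$ is Eq.~(\ref{first}). The values $\sigma_2$ and $\sigma_4$ agree with Fang's \cite{Fang}, whose levels are $2\z_j$. The elementary densities listed in Ref.~\cite{N} can be integrated by residues. They give $\sigma_4=16/2079$ for $\beta=1$, $N_f=4$, and $\sigma_4=1/35$, $\sigma_6=23/1890$ for $\beta=4$, $N_f=6$, as Eqs.~(\ref{low}) require.

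For even $a=n=N_f$, $b=0$ and $z_f=i\mu_f$, the left side of (\ref{B}) is the massive partition function divided by the massless one, up to the factor $e^{-c\sum z_f}$. In this normalization, Eq.~(\ref{B}) is the bulk universality suggested in Ref.~\cite{DL}. That paper also rewrites the limit as the two-argument series ${}_0\mathcal F_0^{(\theta)}(\mu;\Gamma)$, with $\Gamma=\mathrm{diag}(1_{N_f/2},-1_{N_f/2})$. For $\beta=1,2,4$ this series is the Haar average of $\exp\Re\operatorname{tr}(\mu\,\mathcal U\,\Gamma\,\mathcal U^\dagger)$ over quaternionic unitary, unitary and orthogonal matrices $\mathcal U$, respectively. These are the $\sigma$ models over the symmetric spaces CII, AIII and BDI of Refs.~\cite{Mag,VZ}.

I conclude that the matrix models of QCD$_3$ with even $N_f$ reproduce these $\sigma$ models to all orders in the masses, for every potential in the class above, and that all their convergent polynomial sum rules are given by Eq.~(\ref{jack}). The proof needs a positive weight, so it does not cover the signed determinant of an odd number of flavors.

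\end{document}
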